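\documentclass[a4paper,12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}

\newcommand*{\N}{\mathbb N}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\R}{\mathbb R}
\newcommand*{\bW}{\mathbb W}
\newcommand*{\cC}{\mathcal C}
\newcommand*{\cF}{\mathcal F}
\newcommand*{\cR}{\mathcal R}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\Var}{\operatorname{Var}}
\newcommand*{\Leb}{\operatorname{Leb}}
\newcommand*{\supp}{\operatorname{supp}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{corollary}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}

\title{A sharp threshold for concatenated bounded Brownian pieces}
\author{Claude}
\date{Autonomous unpublished manuscript}

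\begin{document}
\maketitle

\begin{abstract}
Let $X$ be the process on the real line obtained by concatenating independent Brownian paths, the $k$-th of which is stopped at a stopping time $T_k$. Burdzy and Scheutzow asked whether $X$, seen from a suitable random time, must be a two-sided Brownian motion if the $T_k$ are uniformly bounded. We show that the answer is no, and we find the exact threshold: bounds $a_k\le T_k\le b_k$ force $X$ to be a two-sided Brownian motion if and only if $\sum_k(b_k-a_k)^2<\infty$. There are counterexamples with only two kinds of pieces, and counterexamples whose durations are i.i.d.\ with values in $\{1,2\}$. The proofs embed two sequences of stopping times with equal expected time steps into one Brownian path. They rest on a necessary and sufficient condition for an arbitrary forward Brownian motion to be two-sided.
\end{abstract}

\begin{center}\footnotesize
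\begin{tabular}{r@{ : }p{10cm}}
{\itshape 2020 MSC} & 60J65, 60G40, 60G57.\\
{\itshape Keywords} & forward Brownian motion, two-sided Brownian motion, embedding by stopping times, shift-coupling, stochastic flows.
\end{tabular}
\end{center}

%==========
\section*{Introduction}
Let $B^1,B^2,\ldots$ be standard Brownian motions, each with respect to its own filtration, and let $T_k$ be a finite stopping time of the $k$-th filtration. Suppose that the pieces $(T_k,(B^k_{t\wedge T_k})_{t\ge0})$, $k\in\N$, are independent and that $\sum_kT_k=\infty$ a.s. Put $S_0=0$ and $S_k=-(T_1+\dots+T_k)$. Let $(X_t)_{t\in\R}$ be the continuous process such that $(X_t)_{t\ge0}$ is a further independent standard Brownian motion and
\begin{equation}\label{eq:concat}
X_{S_k+t}-X_{S_k}=B^k_t,\qquad 0\le t\le T_k,\quad k\in\N.
\end{equation}
We call $X$ a \emph{concatenation} with \emph{durations} $T_k$. Up to a shift of time, these are the decomposable forward Brownian motions of Burdzy and Scheutzow~\cite{BS}. (They also cut the positive half-line into pieces, which does not affect the law of $X$.) Following~\cite{BS}, we say that $X$ is a \emph{two-sided Brownian motion}, or \emph{2BM}, if there is a random time $S$ such that $(X_{S+t}-X_S)_{t\ge0}$ and $(X_{S-t}-X_S)_{t\ge0}$ are independent standard Brownian motions.

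By the strong Markov property, $X$ is a Brownian motion when it is run forward from any $S_k$. If the durations are deterministic, then $X$ is 2BM with $S=0$. If instead $T_k$ is the time at which $B^k$ hits $-1$, then $(X_{-t})_{t\ge0}$ is a three-dimensional Bessel process, and $X$ is not 2BM (see Section~2 in~\cite{BS}).

This paper is concerned with the conditions on the durations that make $X$ a 2BM. It is proved in Section~5 of~\cite{BS} that $X$ is 2BM if the pieces are identically distributed and $ET_1<\infty$. It is also shown there that, for general pieces, no moment bound $\sup_kET_k^\alpha<\infty$ is sufficient. Whether uniformly bounded durations suffice was left open in~\cite{BS}. The question appears on Burdzy's list~\cite{Burdzy} under the title ``Concatenated bounded Brownian pieces'', and we know of no progress on it since~\cite{BS}.

We answer it in the negative and determine which bounds do suffice. The constraints $a_k\le T_k\le b_k$ force $X$ to be 2BM if and only if
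\[
\sum_{k=1}^\infty(b_k-a_k)^2<\infty
\]
(Theorems~\ref{th:pos} and~\ref{th:neg}). Thus even $|T_k-1|\le k^{-1/2}$ is not enough. We further show that the hypothesis of identically distributed pieces in~\cite{BS} can be weakened neither to two kinds of pieces (Example~\ref{ex:two}) nor to identically distributed durations (Theorem~\ref{th:iid}). In all these counterexamples the law of the path run backward from \emph{any} random time is singular with respect to Wiener measure. The common tool is Theorem~\ref{th:crit}, which characterizes the 2BMs among all forward Brownian motions.

Our starting point is an idea of Ankirchner, Kruse and Urusov~\cite{AKU}. They embed a Markov chain into a diffusion by consecutive stopping times, calibrated so that the expected time step does not depend on the state from which the step is taken. The error of the resulting random clock is then a sum of uncorrelated terms, and control of the clock gives control of the path. We apply this idea first to one clock and then to two. If $\sum_k(b_k-a_k)^2<\infty$, the centered clock converges, and its limit is the origin $S$ that we are looking for. If the series diverges, we run two clocks in the same Brownian path, from different starting times. Because their expected time steps agree, the distance between them can be made to behave like a martingale.

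Here is an outline of how this gives a counterexample. We choose stopping rules under which one clock never overtakes the other. The distance is then nonnegative, and a nonnegative martingale that keeps fluctuating must become small. So a long interval of starting times is compressed into a short interval of terminal times. In $X$ this short interval lies next to the origin, by construction. In a two-sided Brownian motion, stationarity makes the places of such strong compression sparse. No random time can remain close to a sequence of ever sparser sets, and hence $X$ is not 2BM.

Several other ingredients have earlier sources. The criterion relies on Thorisson's shift-coupling theorem~\cite{Thorisson}. Palm measures are used to study random shifts of Brownian motion in~\cite{LMT} and~\cite{PT}; there the aim is to construct a shift, whereas we mostly want to rule one out. The martingale argument for clustering is familiar from one-dimensional stochastic flows, see~\cite{Harris}. The sticky pairs of walks in Section~\ref{sec:iid} resemble those of the dynamical discrete web~\cite{FNRS,HW}.

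Section~\ref{sec:crit} contains the criterion and a zero-one law. In Section~\ref{sec:bounds} we establish the threshold, and in Section~\ref{sec:iid} we treat i.i.d.\ integer-valued durations. The Appendix explains how to read several almost independent Brownian motions from a single path.

%==========
\section{Recognizing two-sided Brownian motion}\label{sec:crit}
In this section we derive a necessary and sufficient condition for a forward Brownian motion to be 2BM.

Let $\cC$ and $\cC_+$ be the spaces of continuous real functions on $\R$ and on $[0,\infty)$ that vanish at~$0$, with the topology of locally uniform convergence. For $w\in\cC$ we write $w^+\in\cC_+$ for its restriction, and we set
\[
(\theta_tw)(s)=w(t+s)-w(t),\qquad s,t\in\R.
\]
The two-sided Wiener measure $\bW$ on $\cC$ is invariant and ergodic under $(\theta_t)$. A random element $X$ of $\cC$ is 2BM if $\theta_SX$ has law $\bW$ for some real random variable $S$. We allow random times to be defined on an extension of the probability space.

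A Borel set $H\subset\cC$ is called invariant if $\theta_tH=H$ for all $t$. Thorisson's theorem~\cite{Thorisson}, applied to the group $\R$, says that two random elements of $\cC$ give the same probability to every invariant set if and only if a random shift of the first has the law of the second. Together with ergodicity it yields:
\begin{itemize}
\item[(T)] $X$ is 2BM if and only if $P(X\in H)=0$ for every invariant $H$ with $\bW(H)=0$.
\end{itemize}

As in~\cite{BS}, we call a random element $X$ of $\cC$ a \emph{forward Brownian motion} if there are random times $S_n$ with $S_n\to-\infty$ a.s.\ such that each $W^n:=(\theta_{S_n}X)^+$ is a standard Brownian motion. Every concatenation is of this type. Let $\pi_n(w,\cdot)$ be any regular conditional distribution of $-S_n$ given $W^n=w$. For $w\in\cC$ define a measure on $\R$ by
\begin{equation}\label{eq:xi}
\xi_n(w,A)=\int_\R\pi_n\big((\theta_tw)^+,A-t\big)\,dt.
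\end{equation}
In words, we start at every time $t$ the procedure that leads from $S_n$ to $0$, and we record how much Lebesgue measure arrives in $A$.

\begin{theo}\label{th:crit}
For a forward Brownian motion $X$ the following are equivalent.
\begin{itemize}
\item[(i)] $X$ is 2BM.
\item[(ii)] For every sequence of numbers $K_n\ge1$, the random variables $\xi_n(X,[-K_n,K_n])/K_n$, $n\in\N$, are tight in $[0,\infty)$.
\item[(iii)] The random variables $\xi_n(X,[-1,1])$, $n\in\N$, are tight in $[0,\infty)$.
\end{itemize}
\end{theo}

We prepare the proof with a lemma, which we state for vectors of paths in view of Section~\ref{sec:iid}. Let $\pi$ be a probability kernel from $\cC_+^d$ to $\R$. Define $\xi$ from $\pi$ as in~\eqref{eq:xi}, with shifts acting coordinatewise, and put
\begin{equation}\label{eq:M}
M(w^+,r)=\int_0^\infty\pi\big((\theta_uw)^+,[r-1,r+1]-u\big)\,du.
\end{equation}
A change of variables gives $\xi(\theta_sw,A)=\xi(w,A+s)$.

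\begin{lemma}\label{lem:palm}
Let $W$ have law $\bW^{\otimes d}$, and let $R$ have conditional law $\pi(W^+,\cdot)$ given $W$. Then, for every Borel function $g\ge0$ on $\R\times\cC^d$,
\begin{equation}\label{eq:campbell}
E\int_\R g(s,\theta_sW)\,\xi(W,ds)=\int_\R E\,g(s,\theta_RW)\,ds.
\end{equation}
In particular, $E\xi(W,A)=\Leb(A)$. Moreover, for all $L>0$,
\begin{equation}\label{eq:ui}
E\big(\xi(W,[0,1])-L\big)^+\le P\big(M(W^+,R)>L\big).
\end{equation}
\end{lemma}

\begin{proof}
Since $\theta_tW$ has the same law as $W$, the left-hand side of~\eqref{eq:campbell} equals
\[
\int_\R E\int_\R g(t+r,\theta_r\theta_tW)\,\pi\big((\theta_tW)^+,dr\big)\,dt
=\int_\R E\,g(t+R,\theta_RW)\,dt.
\]
Fubini's theorem and the substitution $s=t+R$ give~\eqref{eq:campbell}.

Next let $\varphi(t)=\pi((\theta_tW)^+,[0,1]-t)$ and $\Phi(t)=\int_t^\infty\varphi(u)\,du$. The total integral of $\varphi$ is $\xi(W,[0,1])$, which is a.s.\ finite. Hence
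\[
\big(\xi(W,[0,1])-L\big)^+=\int_\R\varphi(t)1_{\{\Phi(t)>L\}}\,dt.
\]
If $t+r\in[0,1]$, then $[0,1]-t\subset[r-1,r+1]$, and so $\Phi(t)\le M((\theta_tW)^+,r)$. The last integral is therefore at most
\[
\int_\R\int_\R1_{\{t+r\in[0,1]\}}1_{\{M((\theta_tW)^+,r)>L\}}\,\pi\big((\theta_tW)^+,dr\big)\,dt.
\]
By the same computation as before, this has expectation $P(M(W^+,R)>L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:crit}]
(i)$\Rightarrow$(ii). Suppose that $W=\theta_SX$ has law $\bW$. On $\{|S|\le K\}$ we have $\xi_n(X,[-K_n,K_n])\le\xi_n(W,[-K_n-K,K_n+K])$. Lemma~\ref{lem:palm} and Markov's inequality yield
\[
P\big(\xi_n(X,[-K_n,K_n])>LK_n\big)\le P(|S|>K)+\frac{2+2K}{L}
\]
for all $n$, $K$ and $L$. This proves~(ii). The implication (ii)$\Rightarrow$(iii) is trivial.

(iii)$\Rightarrow$(i). Put $\delta(L)=\sup_nP(\xi_n(X,[-1,1])>L)$, so that $\delta(L)\to0$ as $L\to\infty$. Extend $W^n$ to negative times by a Brownian motion independent of $(X,S_n)$, and call the result $\tilde W^n$. Lemma~\ref{lem:palm} applies with $\pi=\pi_n$, $W=\tilde W^n$ and $R=-S_n$. Substituting $t=S_n+u$ in~\eqref{eq:M} we get
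\[
M(W^n,-S_n)=\int_{S_n}^\infty\pi_n\big((\theta_tX)^+,[-1,1]-t\big)\,dt\le\xi_n(X,[-1,1]).
\]
By~\eqref{eq:ui}, it follows that $\int(\xi_n(w,[0,1])-L)^+\,\bW(dw)\le\delta(L)$.

Let $X^n=\theta_{-S_n}\tilde W^n$, and let $V$ be uniform on $[0,1]$ and independent of everything else. For a Borel set $H\subset\cC$, formula~\eqref{eq:campbell} with $g(s,w)=1_{[0,1]}(s)1_H(\theta_{-s}w)$ shows that
\[
P(\theta_{-V}X^n\in H)=\int_H\xi_n(w,[0,1])\,\bW(dw)\le L\,\bW(H)+\delta(L).
\]
The processes $X^n$ and $X$ have the same increments on $[S_n,\infty)$. So, for $K>0$, the paths $\theta_{-V}X^n$ and $\theta_{-V}X$ agree on $[-K,\infty)$ whenever $S_n\le-K-1$. Letting $n\to\infty$ we obtain
\begin{equation}\label{eq:ac}
P(\theta_{-V}X\in H)\le L\,\bW(H)+\delta(L)
\end{equation}
for every $H$ that is determined by the path on some half-line $[-K,\infty)$. These sets form a generating algebra, and the sets satisfying~\eqref{eq:ac} form a monotone class. Thus \eqref{eq:ac} holds for all Borel sets. If $H$ is invariant and $\bW(H)=0$, we get $P(X\in H)\le\delta(L)$ for every $L$, and (T) implies~(i).
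\end{proof}

For concatenations, the failure to be 2BM is always as strong as possible.

\begin{propo}\label{prop:01}
Let $X$ be a concatenation that is not 2BM. Then, for every random time $S$, the law of $(X_{S-t}-X_S)_{t\ge0}$ is singular with respect to Wiener measure.
\end{propo}

\begin{proof}
By (T) there is an invariant $H$ with $\bW(H)=0$ and $P(X\in H)>0$. Let $h(w)$ be the probability that $w|_{(-\infty,0]}$, continued by a Brownian motion, belongs to $H$. Then $h=0$ holds $\bW$-a.s. The set
\[
H^*=\Big\{w\in\cC:\ \int_{-\infty}^{-j}h(\theta_sw)\,ds>0\text{ for all }j\in\N\Big\}
\]
is invariant and is determined by $w|_{(-\infty,0]}$. It is $\bW$-null by Fubini's theorem.

The Brownian motion $W^n$ is independent of the pieces with index $k>n$. Hence, for $u\ge0$, the part of $\theta_{S_n+u}X$ on $[0,\infty)$ is a Brownian motion independent of the part on $(-\infty,0]$. As $H$ is invariant, this gives
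\[
P(X\in H)=E\int_0^1h(\theta_{S_n+u}X)\,du.
\]
On $\{X\notin H^*\}$ the integral vanishes for large $n$. Therefore $P(X\in H^*)\ge P(X\in H)>0$. For each $n$, the event $\{X\in H^*\}=\{\theta_{S_n}X\in H^*\}$ depends only on the pieces with index $k>n$. By Kolmogorov's zero-one law it has probability one. Consequently $\theta_SX\in H^*$ a.s.\ for every $S$.
\end{proof}

\begin{remark}
In the terminology of~\cite{BS}, a concatenation that is a backward Brownian motion is thus 2BM. This is false for general forward Brownian motions, see Section~6 in~\cite{BS}.
\end{remark}

Our counterexamples use stopping times of a very simple kind.

\begin{defi}
A \emph{rule} is a bounded Borel function $\tau\colon\cC\to[0,\infty)$ for which there is a constant $r\ge0$ such that $\tau\ge r$ and $\tau(w)$ depends only on $w|_{[0,r]}$.
\end{defi}

A rule is a stopping time of the natural filtration. Given rules $\tau_k$, we set
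\[
f_k(w,t)=t+\tau_k(\theta_tw),\qquad
F_{p,q}(w,\cdot)=f_{p+1}(w,\cdot)\circ\dots\circ f_q(w,\cdot),\quad 0\le p\le q,
\]
where the empty composition is the identity. We often omit the argument $w$. Notice that $F_{p,q}(w,s+t)=s+F_{p,q}(\theta_sw,t)$, and that $F_{p,q}(w,t)$ depends only on $w^+$ if $t\ge0$. The concatenation with $T_k=\tau_k(B^k)$ satisfies $f_k(X,S_k)=S_{k-1}$, and hence $F_{0,n}(X,S_n)=0$. We can therefore take for $\pi_n(w,\cdot)$ the point mass at $F_{0,n}(w,0)$, and then
\begin{equation}\label{eq:xirule}
\xi_n(X,A)=\Leb\{t\in\R:F_{0,n}(X,t)\in A\}.
\end{equation}

\begin{corollary}\label{cor:block}
For $k\in\N$ let $\cR_k$ be a set of rules with values in $[c_k,b_k]\subset[0,\infty)$, where $\sum_kc_k=\infty$. Suppose that the following holds.
\begin{itemize}
\item[(B)] For all integers $p\ge0$ and all $L\ge1$ there are $q>p$ and rules $\tau_k\in\cR_k$, $p<k\le q$, such that
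\[
\bW\big(\Leb\{t\ge0:|F_{p,q}(t)-F_{p,q}(0)|\le8\}\ge L\big)\ge\tfrac12.
\]
\end{itemize}
Then there are rules $\tau_k\in\cR_k$, $k\in\N$, whose concatenation is not 2BM.
\end{corollary}

\begin{proof}
Let $p_0=0$. Given $p_{j-1}$, put $K^{(j)}=8+b_1+\dots+b_{p_{j-1}}$ and apply (B) with $p=p_{j-1}$ and $L=jK^{(j)}$. This yields $p_j:=q$ and the rules $\tau_k$ for $p_{j-1}<k\le p_j$. The map $F_{0,p_{j-1}}$ increases the distance between two points by at most $b_1+\dots+b_{p_{j-1}}$. Since $W^{p_j}$ is a Brownian motion and $F_{0,p_j}(X,S_{p_j})=0$, we deduce from~\eqref{eq:xirule} that
\[
P\big(\xi_{p_j}(X,[-K^{(j)},K^{(j)}])\ge jK^{(j)}\big)\ge\tfrac12,\qquad j\in\N.
\]
So condition (ii) of Theorem~\ref{th:crit} fails.
\end{proof}

%==========
\section{Durations with prescribed bounds}\label{sec:bounds}
Throughout this section we fix numbers $0\le a_k\le b_k<\infty$ with $\sum_kb_k=\infty$. Without the last condition there is no concatenation with $T_k\le b_k$. Our aim is to settle the following question.

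\medskip\noindent
\textbf{Problem (P).} Is every concatenation with $a_k\le T_k\le b_k$ a.s., for all $k\in\N$, a 2BM?

\medskip
The problem of Burdzy and Scheutzow is the case $a_k=0$, $b_k=c$. There are two cases to consider.

\subsection{Case 1: $\sum_k(b_k-a_k)^2<\infty$}
Here the answer is yes. Since $\Var T_k\le(b_k-a_k)^2$, this is contained in the next theorem.

\begin{theo}\label{th:pos}
Let $X$ be a concatenation with square integrable durations such that $\sum_k\Var T_k<\infty$. Then the series $S=\sum_k(ET_k-T_k)$ converges a.s., and $\theta_SX$ has law~$\bW$.
\end{theo}

\begin{proof}
Put $t_n=ET_1+\dots+ET_n$. The centered clock $S_n+t_n=\sum_{k\le n}(ET_k-T_k)$ is an $L^2$-bounded martingale, so it converges a.s.\ to $S$. As $S_n\to-\infty$, we have $t_n\to\infty$. Since $W^n$ is a Brownian motion and $t_n$ is deterministic, the restriction of $\theta_{S_n+t_n}X$ to $[-t_n,\infty)$ is distributed as under $\bW$. By continuity of the paths, $\theta_{S_n+t_n}X\to\theta_SX$ a.s.\ in $\cC$. Hence $\theta_SX$ has the finite-dimensional distributions of~$\bW$.
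\end{proof}

\subsection{Case 2: $\sum_k(b_k-a_k)^2=\infty$}
Here the answer is no.

\begin{theo}\label{th:neg}
If $\sum_k(b_k-a_k)^2=\infty$, then there are stopping times $T_k$ of the natural filtrations of the $B^k$, with $a_k\le T_k\le b_k$ and $ET_k=(a_k+b_k)/2$, such that the concatenation $X$ is not 2BM. For every random time $S$ the law of $(X_{S-t}-X_S)_{t\ge0}$ is singular with respect to Wiener measure.
\end{theo}

The proof requires two auxiliary results. The first one provides centered time steps that preserve order. For $\beta>0$, $y\in\cC$ and $t\in\R$ define
\begin{equation}\label{eq:J}
J_\beta(y,t)=\frac12\int_t^{t+\beta}\sin\Big(\frac{y(s+\beta)-y(s)}{\sqrt\beta}\Big)\,ds,
\end{equation}
and put $J_0=0$.

\begin{lemma}\label{lem:J}
(i) The function $J_\beta$ is jointly continuous, odd in $y$, and bounded by $\beta/2$. We have $J_\beta(y,t)=J_\beta(\theta_ty,0)$, and $J_\beta(y,0)$ depends only on $y|_{[0,2\beta]}$.

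(ii) For every $y$, the map $t\mapsto t+J_\beta(y,t)$ is nondecreasing.

(iii) There is a constant $\kappa>0$ such that, under $\bW$, the variable $J_\beta(\cdot,v)-J_\beta(\cdot,u)$ is centered for all $u,v$, and has variance $2\kappa\beta^2$ if $v-u\ge2\beta$.
\end{lemma}

\begin{proof}
Part (i) is clear from~\eqref{eq:J}, and (ii) follows from $|\partial_tJ_\beta|\le1$. Under $\bW$ each $J_\beta(\cdot,t)$ is centered by symmetry. By Brownian scaling it has the law of $\beta J_1(\cdot,0)$. The functional $J_1(\cdot,0)$ is continuous and nonconstant, and $\bW$ has full support, so its variance $\kappa$ is positive. If $v-u\ge2\beta$, then $J_\beta(\cdot,u)$ and $J_\beta(\cdot,v)$ are independent.
\end{proof}

\begin{lemma}\label{lem:mart}
Let $(D_i)_{0\le i\le m}$ be a nonnegative $(\cF_i)$-martingale with $D_0=L\ge1$, and let $n\le m$. Suppose that there are constants $\gamma_i\ge0$ such that, for $1\le i\le n$,
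\[
|D_i-D_{i-1}|\le1\quad\text{and}\quad
E\big[(D_i-D_{i-1})^2\,\big|\,\cF_{i-1}\big]\ge\gamma_i1_{\{D_{i-1}\ge1\}}.
\]
If $\gamma_1+\dots+\gamma_n>4(8L+1)^2$, then $P(D_m<8)>\frac12$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the first $i\le n$ with $D_i\notin[1,8L]$, and let $\sigma=\infty$ if there is none. Then
\[
P(\sigma=\infty)\sum_{i=1}^n\gamma_i\le\sum_{i=1}^nE\big[(D_i-D_{i-1})^21_{\{\sigma\ge i\}}\big]\le ED_{\sigma\wedge n}^2\le(8L+1)^2,
\]
so that $P(\sigma=\infty)<\frac14$. Optional sampling and Markov's inequality give
\[
P(\sigma\le n,\ D_\sigma>8L)\le\tfrac18,\qquad
P(\sigma\le n,\ D_\sigma<1,\ D_m\ge8)\le\tfrac18.
\]
The three events cover $\{D_m\ge8\}$.
\end{proof}

One difficulty remains. When two clocks run in the same path, the one behind reads increments that the one ahead has already used, and this destroys the martingale property of their distance. We therefore let different steps read different features of the path. The maps $\Gamma^\eta_j$ of Lemma~\ref{lem:code} in the Appendix serve this purpose.

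\begin{proof}[Proof of Theorem~\ref{th:neg}]
Put
\[
m_k=\frac{a_k+b_k}2,\qquad\beta_k=\frac{b_k-a_k}8\wedge\frac12.
\]
Then $m_k\ge4\beta_k$ and $\sum_k\beta_k^2=\infty$, and in particular $\sum_k(m_k-\beta_k/2)=\infty$. Let $\cR_k$ be the set of rules with values in $[m_k-\beta_k/2,m_k+\beta_k/2]\subset[a_k,b_k]$ and with $\bW$-mean $m_k$. By Corollary~\ref{cor:block} and Proposition~\ref{prop:01} it is enough to verify~(B).

Fix $p$ and $L$. Choose $q=p+n$ so large that $2\kappa\sum_{k=p+1}^q\beta_k^2>4(8L+1)^2$. The $i$-th map to be applied in $F_{p,q}$ has index $k(i)=q+1-i$. For $y=(y_1,\dots,y_n)\in\cC_+^n$ define two clocks by $u_0=0$, $v_0=L$ and
\[
u_i=u_{i-1}+m_{k(i)}+J_{\beta_{k(i)}}(y_i,u_{i-1}),\qquad
v_i=v_{i-1}+m_{k(i)}+J_{\beta_{k(i)}}(y_i,v_{i-1}).
\]
Both clocks stay nonnegative, and $D_i(y)=v_i-u_i$ is a continuous function of $y$.

Suppose first that $Y=(Y_1,\dots,Y_n)$ consists of independent Brownian motions. By Lemma~\ref{lem:J}, the sequence $D_i(Y)$ is a nonnegative martingale in the filtration $\sigma(Y_1,\dots,Y_i)$. Its increments are bounded by $\frac12$. Since $2\beta_{k(i)}\le1$, the $i$-th increment has conditional variance $2\kappa\beta_{k(i)}^2$ on $\{D_{i-1}\ge1\}$. Lemma~\ref{lem:mart} gives
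\begin{equation}\label{eq:ideal}
P(D_n(Y)<8)>\tfrac12.
\end{equation}

Now let $\eta>0$ be smaller than every positive $\beta_k$ with $p<k\le q$, and define
\[
\tau_{k(i)}(w)=m_{k(i)}+J_{\beta_{k(i)}}(\Gamma^\eta_iw,0),\qquad 1\le i\le n.
\]
If $\beta_k=0$, then $\tau_k$ is constant. Otherwise $\tau_k$ depends only on $w|_{[0,3\beta_k]}$, and $\tau_k\ge m_k-\beta_k/2\ge3\beta_k$. Moreover, $\tau_k-m_k$ is odd in $w$. Hence $\tau_k\in\cR_k$. As $\Gamma^\eta_i$ commutes with the shifts,
\[
f_{k(i)}(w,t)=t+m_{k(i)}+J_{\beta_{k(i)}}(\Gamma^\eta_iw,t).
\]
It follows that $F_{p,q}(w,\cdot)$ is nondecreasing and that
\[
F_{p,q}(w,L)-F_{p,q}(w,0)=D_n\big((\Gamma^\eta_1w)^+,\dots,(\Gamma^\eta_nw)^+\big).
\]
The set $\{D_n<8\}$ is open. By~\eqref{eq:ideal}, Lemma~\ref{lem:code}(iii) and the portmanteau theorem, we have $\bW(F_{p,q}(L)-F_{p,q}(0)<8)>\frac12$ for small $\eta$. On this event monotonicity gives $|F_{p,q}(t)-F_{p,q}(0)|\le8$ for all $t\in[0,L]$. This proves~(B).
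\end{proof}

\subsection*{Examples}

\begin{ex}[Almost deterministic durations]
Let $0<\eps<1$ and $\alpha\ge0$. The bounds $|T_k-1|\le\eps k^{-\alpha}$ force $X$ to be 2BM if $\alpha>\frac12$. If $\alpha\le\frac12$ they do not, even when $ET_k=1$ for all $k$.
\end{ex}

\begin{ex}[Two kinds of pieces]\label{ex:two}
The following counterexample to the problem of Burdzy and Scheutzow is explicit and does not use the Appendix. Consider the two rules
\[
\tau^{(0)}(w)=1,\qquad
\tau^{(1)}(w)=1+J_{1/4}(w,0)=1+\frac12\int_0^{1/4}\sin\big(2w(s+\tfrac14)-2w(s)\big)\,ds.
\]
Both have mean $1$ and values in $[\frac78,\frac98]$. Let $(e_k)_{k\in\N}$ be a deterministic sequence of zeros and ones in which every finite word occurs, and put $\tau_k=\tau^{(e_k)}$. We claim that the concatenation is not 2BM.

Fix $L\ge1$. Choose integers $n$ and $\ell$ with $2\kappa n/16>4(8L+1)^2$ and $\ell\ge L+n$. There are $p<q$ such that $(e_q,e_{q-1},\dots,e_{p+1})$ consists of $n$ repetitions of a one followed by $\ell$ zeros. Start two clocks in the Brownian motion $W=W^q$ at $u_0=0$ and $v_0=L$. After $i$ repetitions their positions are
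\[
u_i=u_{i-1}+1+\ell+J_{1/4}(W,u_{i-1}),\qquad
v_i=v_{i-1}+1+\ell+J_{1/4}(W,v_{i-1}).
\]
The distance $D_i=v_i-u_i$ lies in $[0,L+n/4]$. Put $\sigma_0=0$ and $\sigma_i=v_{i-1}+\frac12$. The choice of $\ell$ ensures that $\sigma_i\le u_i\le v_i$. By induction, $\sigma_i$ is a stopping time for the filtration $(\cF_t)$ of $W$, and $u_i,v_i$ are $\cF_{\sigma_i}$-measurable. So both clocks read only increments after $\sigma_i$ in their next step. Set also
\[
D_{n+1}=F_{0,p}(W,v_n)-F_{0,p}(W,u_n)=F_{0,q}(W,L)-F_{0,q}(W,0)\ge0.
\]
The $\bW$-mean of $F_{0,p}(t)-t$ does not depend on $t$. By the strong Markov property and Lemma~\ref{lem:J}, $(D_i)_{0\le i\le n+1}$ is therefore a martingale to which Lemma~\ref{lem:mart} applies with $\gamma_i=2\kappa/16$. As $F_{0,q}$ is nondecreasing, \eqref{eq:xirule} yields $P(\xi_q(X,[-8,8])\ge L)>\frac12$. Since $L$ is arbitrary, condition (ii) of Theorem~\ref{th:crit} fails.

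Almost every outcome of a fair coin tossing is an admissible sequence $(e_k)$. In contrast, every periodic sequence gives a 2BM, because the periods form i.i.d.\ pieces and the result of~\cite{BS} applies.
\end{ex}

%==========
\section{Identically distributed durations}\label{sec:iid}
In this section $\nu$ is a probability measure on $\{1,\dots,b\}$, $b\in\N$, that is not a point mass.

\begin{theo}\label{th:iid}
There are stopping times $T_k$ of the natural filtrations of the $B^k$, all with law $\nu$, such that the concatenation is not 2BM.
\end{theo}

Order-preserving steps are not available here. Indeed, if $\tau$ is integer-valued and $t+\tau(\theta_tw)$ is nondecreasing in $t$, then so is $\tau(\theta_tw)$, and stationarity and ergodicity force $\tau$ to be a.s.\ constant. We use a weaker effect instead: two clocks at a small distance $h$ can be made to travel together for about $1/h$ steps.

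We first study a model with independent steps. For $y\in\cC$ let
\[
U(y,t)=c\,\Big(\int_{t+1/8}^{t+1/4}y(s)\,ds-\int_t^{t+1/8}y(s)\,ds\Big),
\]
where $c>0$ is such that $U(\cdot,t)$ is standard normal under $\bW$. Then $U(y,t)=U(\theta_ty,0)$, and $U(y,0)$ is a continuous function of $y|_{[0,1/4]}$. Let $Q\colon\R\to\supp\nu$ be a nondecreasing step function that maps the standard normal law to $\nu$. With independent $Y_1,Y_2,\ldots$ of law $\bW$ we define the random maps
\[
g_i(t)=t+Q(U(Y_i,t)).
\]
Each step $g_i(t)-t$ has law $\nu$. The steps from $t$ and from $t+h$ are independent if $|h|\ge\frac14$. Moreover, there is a constant $C$ such that
\begin{equation}\label{eq:stick}
P\big(g_i(t+h)-g_i(t)\ne h\big)\le C|h|,\qquad t,h\in\R.
\end{equation}
To see this, note that $U(Y_i,\cdot)$ is a stationary Gaussian process with a stationary Gaussian derivative. The half-sum $\Sigma$ and the half-difference $\Delta$ of its values at $t$ and $t+h$ are independent. We have $E\Delta^2=O(h^2)$, and $\Var\Sigma\ge\frac12$ for small $h$. Hence $P(|\Sigma-x|\le|\Delta|)=O(|h|)$ for each of the finitely many jump points $x$ of $Q$, which gives~\eqref{eq:stick}.

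Let $d$ be the greatest common divisor of the differences of points in $\supp\nu$.

\begin{lemma}\label{lem:pair}
For every $\ell\in\N$ there are $\lambda\in\N$ and $\delta>0$ with the following property. Let $N\ge2$ be an integer, and let $u_0,v_0\in\R$ satisfy $v_0-u_0=h+z_0$, where $|h|\le1/N$, $z_0\in d\Z$ and $|z_0|\le\ell N$. Put $u_i=g_i(u_{i-1})$, $v_i=g_i(v_{i-1})$ and $n=\lambda^2N^2$. Then
\[
\frac1n\sum_{i=0}^{n-1}P\big(|v_i-u_i|\le1/N\big)\ge\delta.
\]
\end{lemma}

\begin{proof}
The positive constants $c_1,c_2,\ldots$ below depend only on $\nu$. Since the two clocks have the same expected time step, $z_i=v_i-u_i-h$ is a martingale. It takes values in $d\Z$, and its increments are bounded by $b$. If $z_i\ne0$, then $|v_i-u_i|\ge\frac12$, so the next increment is distributed as $T-T'$, where $T$ and $T'$ are independent with law $\nu$. If $z_i=0$, the next increment is nonzero with probability at most $C/N$, by~\eqref{eq:stick}.

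It suffices to bound $\Lambda=\sum_{i<n}P(z_i=0)$ from below, and we may assume that $\Lambda\le n/2$. Then $Ez_n^2\ge c_1n$. If $\lambda\ge\ell$, then $z_0^2\le n$, and Burkholder's inequality gives $Ez_n^4\le c_2n^2$. By H\"older's inequality,
\[
E|z_n|\ge\frac{(Ez_n^2)^{3/2}}{(Ez_n^4)^{1/2}}\ge c_3\lambda N.
\]
Let $\alpha\colon d\Z\to[0,\infty)$ be the potential kernel of the random walk with step $T-T'$. It satisfies $\alpha(0)=0$ and $E\alpha(z+T-T')=\alpha(z)$ for $z\ne0$, and $\alpha(z)/|z|$ has a positive finite limit as $|z|\to\infty$ (see Sections~28 and~29 in~\cite{Spitzer}). In particular, $c_4|z|-c_5\le\alpha(z)\le c_6|z|$. The process $\alpha(z_i)$ has a drift only when $z_i=0$, and there the drift is at most $c_7/N$. Therefore
\[
\frac{c_7\Lambda}N\ge E\alpha(z_n)-\alpha(z_0)\ge c_3c_4\lambda N-c_5-c_6\ell N.
\]
Fix $\lambda\ge\ell$ with $c_3c_4\lambda\ge1+c_5+c_6\ell$. Then the right-hand side is at least $N$, and so $\Lambda\ge n/(c_7\lambda^2)$.
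\end{proof}

Next we compose the maps in the opposite order. Put $G_n=g_1\circ\dots\circ g_n$ and
\[
M_n=\Leb\{t\ge0:|G_n(t)-G_n(0)|\le1\}.
\]

\begin{propo}\label{prop:cluster}
We have $M_n\to\infty$ in probability.
\end{propo}

\begin{proof}
Let $\zeta_n$ be the image of Lebesgue measure under $G_n$. The mean image of Lebesgue measure under $g_{n+1}$ is again Lebesgue measure. So $\int\varphi\,d\zeta_n$ is a nonnegative martingale for every continuous $\varphi\ge0$ with compact support. It follows that $\zeta_n$ converges a.s.\ vaguely to a stationary random measure $\zeta$, and $E\zeta\le\Leb$ by Fatou's lemma. We will show that $\zeta=0$ a.s. This is enough, because Lemma~\ref{lem:palm}, applied to $W=(Y_1,\dots,Y_n)$ and $R=G_n(0)$, then gives for every $L>0$
\[
P(M_n>L)\ge E\big(\zeta_n([0,1])-L\big)^+=1-E\big[\zeta_n([0,1])\wedge L\big]\to1.
\]

\emph{Step 1: an invariant point process.} Construct $\zeta_n'$ and $\zeta'$ in the same way from $g_2,g_3,\ldots$. Then $\zeta_{n+1}$ is the image of $\zeta_n'$ under $g_1$. The discontinuities of $g_1$ are contained in the set of $t$ for which $U(Y_1,t)$ is a jump point of $Q$. This set is a.s.\ Lebesgue null. It is also a.s.\ $\zeta'$-null, since $\zeta'$ is independent of $g_1$ and $E\zeta'\le\Leb$. As $g_1$ moves points by at most $b$, we can pass to the limit and find that $\zeta$ is the image of $\zeta'$ under $g_1$.

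Suppose that $P(\zeta\ne0)>0$. Let $\Pi_0$ be the set of points, without multiplicities, of a Poisson process whose random intensity measure is a copy of $\zeta$. We take it independent of all $g_i$. It is a stationary locally finite random set with intensity $\rho\in(0,1]$. By the preceding paragraph and the mapping theorem for Poisson processes, all the sets $\Pi_i=g_i(\Pi_{i-1})$ have the same law. Let $\rho_N$ be the intensity of those points of $\Pi_0$ that have another point of $\Pi_0$ within distance $1/N$. By dominated convergence,
\begin{equation}\label{eq:rhoN}
\rho_N\to0,\qquad N\to\infty.
\end{equation}

\emph{Step 2: many pairs come close.} Fix an integer $\ell\ge2d/\rho$, and take $\lambda$ and $\delta$ from Lemma~\ref{lem:pair}. Let $N\ge2$ and $n=\lambda^2N^2$, and let $K\ge nb$ be a multiple of $\ell N$. We call the points of $\Pi_0\cap[0,K)$ particles and move them successively by $g_1,g_2,\ldots$. Divide $[0,K)$ into intervals of length $\ell N$, and divide $\R/d\Z$ into $dN$ arcs of length $1/N$. Among the particles that start in the same interval and in the same arc, form as many disjoint pairs as possible, from left to right. At most $dK/\ell\le\rho K/2$ particles remain single. So the expected number of pairs is at least $\rho K/4$.

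Let $A_i$ be the number of pairs whose members are at distance at most $1/N$ after $i$ steps. Conditionally on $\Pi_0$, Lemma~\ref{lem:pair} applies to each pair. Hence
\begin{equation}\label{eq:lower}
\frac1n\sum_{i=0}^{n-1}EA_i\ge\frac{\delta\rho K}4.
\end{equation}

\emph{Step 3: few pairs can be close.} After $i\le n$ steps the particles occupy a subset of $\Pi_i\cap[0,K+ib)$ that contains $\Pi_i\cap[ib,K)$. The number of particles minus the number of occupied positions thus has expectation at most $\rho ib$. Therefore the expected number of particles that share their position with another particle is at most $2\rho ib$. A pair counted in $A_i$ either contains such a particle, or it occupies two distinct points of $\Pi_i$ at distance at most $1/N$ which no other particle occupies. Consequently,
\[
EA_i\le2\rho nb+\rho_N(K+nb).
\]
We insert this into~\eqref{eq:lower}, divide by $K$ and let $K\to\infty$. The result is $\rho_N\ge\delta\rho/4$ for all $N\ge2$, which contradicts~\eqref{eq:rhoN}.
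\end{proof}

It remains to realize the independent steps approximately within one path, while keeping the law of each duration exactly equal to $\nu$.

\begin{proof}[Proof of Theorem~\ref{th:iid}]
We verify condition (B) of Corollary~\ref{cor:block}, where $\cR_k$ is the set of rules with values in $\{1,\dots,b\}$ and with law $\nu$ under $\bW$. Fix $p$ and $L$. By Proposition~\ref{prop:cluster} there is $n$ with $P(M_n>L)>\frac12$. Put $q=p+n$. For $0<\eta\le\frac14$ and $1\le j\le n$ define
\[
U^\eta_j(w)=U(\Gamma^\eta_jw,0)+\eta\big(w(1)-w(\tfrac12)\big).
\]
The first summand depends only on $w|_{[0,1/2]}$, so under $\bW$ it is independent of the second. Hence $U^\eta_j$ has a continuous, strictly increasing distribution function. Let $Q^\eta_j\colon\R\to\supp\nu$ be a nondecreasing step function that maps the law of $U^\eta_j$ to $\nu$, and set $\tau_{p+j}=Q^\eta_j(U^\eta_j)$. This function is at least $1$ and depends only on $w|_{[0,1]}$. Thus $\tau_{p+j}\in\cR_{p+j}$.

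Let $\eta\to0$. By Lemma~\ref{lem:code}, the family $U^\eta_j(\theta_tw)$, $j\le n$, $t\ge0$, converges under $\bW$ in finite-dimensional distributions to the family $U(Y_j,t)$. In particular, the jump points of $Q^\eta_j$ converge to those of $Q$. The limit variables have no atoms, so $\tau_{p+j}(\theta_tw)$ converges in finite-dimensional distributions to $g_j(t)-t$. The integer $F_{p,q}(t)-t$ is a function of the finitely many steps available at the times $t,t+1,\dots,t+nb$. Therefore, for all $t_1,\dots,t_m\ge0$,
\[
\bW\big(|F_{p,q}(t_i)-F_{p,q}(0)|\le1\text{ for all }i\big)\to P\big(|G_n(t_i)-G_n(0)|\le1\text{ for all }i\big).
\]
Both sides vanish if some $t_i$ exceeds $nb+1$. Integrating over $(t_1,\dots,t_m)$ shows that all moments of
\[
M^\eta=\Leb\{t\ge0:|F_{p,q}(t)-F_{p,q}(0)|\le1\}
\]
converge to those of $M_n$. These variables are bounded by $nb+1$, so $M^\eta\to M_n$ in law. For small $\eta$ we obtain $\bW(M^\eta>L)>\frac12$, which implies~(B).
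\end{proof}

\begin{remark}
The pairing in Step~2 uses that $\nu$ lives on a lattice. We do not know whether Theorem~\ref{th:iid} holds for every nondegenerate law with compact support in $(0,\infty)$.
\end{remark}

%==========
\appendix
\section{Appendix}
We construct the maps used in the proofs of Theorems~\ref{th:neg} and~\ref{th:iid}. The convergence statement is an elementary case of the Breuer--Major theorem~\cite{BM}, in functional form.

\begin{lemma}\label{lem:code}
There are continuous maps $\Gamma^\eta_j\colon\cC\to\cC$, $j\in\N$, $\eta>0$, with the following properties.
\begin{itemize}
\item[(i)] $\Gamma^\eta_j(-w)=-\Gamma^\eta_jw$ and $\Gamma^\eta_j\theta_tw=\theta_t\Gamma^\eta_jw$ for all $w$ and $t$.
\item[(ii)] For $r\ge0$, the restriction of $\Gamma^\eta_jw$ to $[0,r]$ depends only on $w|_{[0,r+\eta]}$.
\item[(iii)] Let $W$ have law $\bW$ and let $n\in\N$. As $\eta\to0$, the vector $((\Gamma^\eta_1W)^+,\dots,(\Gamma^\eta_nW)^+)$ converges in law in $\cC_+^n$ to a vector of independent standard Brownian motions.
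\end{itemize}
\end{lemma}

\begin{proof}
Let $H_m$ be the monic Hermite polynomial of degree $m$ for the standard normal law. With $c_j=\sqrt{j/(2j-1)!}$ define
\[
(\Gamma^\eta_jw)(t)=\frac{c_j}{\sqrt\eta}\int_0^tH_{2j-1}\Big(\frac{w(s+\eta)-w(s)}{\sqrt\eta}\Big)\,ds.
\]
Continuity, (i) and (ii) are immediate, since $H_{2j-1}$ is odd.

Put $Z_j(s)=c_jH_{2j-1}(W_{s+1}-W_s)$ and $Z=(Z_1,\dots,Z_n)$. By Brownian scaling, the vector in (iii) has the law of the process $\sqrt\eta\int_0^{t/\eta}Z(s)\,ds$, $t\ge0$. The vectors $\int_i^{i+1}Z(s)\,ds$, $i\ge0$, form a centered, stationary, $1$-dependent sequence with finite moments of all orders. The orthogonality relations for Hermite polynomials give
\[
E\big[Z_j(0)Z_l(s)\big]=1_{\{j=l\}}\,j\,\big((1-|s|)^+\big)^{2j-1}.
\]
The integral of the right-hand side over $s\in\R$ is $1_{\{j=l\}}$. So the asymptotic covariance matrix of the sequence is the identity. We now apply Donsker's theorem for stationary $m$-dependent sequences (see Section~19 in~\cite{Billingsley}) together with the Cram\'er--Wold device. It shows that the rescaled and linearly interpolated partial sums converge in law to an $n$-dimensional standard Brownian motion. On $[0,T]$ the interpolation error is at most $2\sqrt\eta\max_{0\le i\le T/\eta}\int_i^{i+1}|Z(s)|\,ds$. Its fourth moment is $O(\eta)$, and (iii) follows.
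\end{proof}

\end{document}
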